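# Freeness theorems for twisted algebras over an operad: application to combinatorial Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livernet proved that the two graded Hopf algebras attached to a connected twisted bialgebra are respectively free and cofree. Aguiar and Mahajan extended the freeness statement to Hadamard products. Both results concern associative algebras. We prove them for every connected Hopf operad $\mathcal P$, in characteristic zero or when the components of $\mathcal P$ are projective: the Hadamard product of a free $\mathcal P$-algebra with a connected Hopf $\mathcal P$-algebra is free, under a projectivity condition that is void in characteristic zero. We also determine the operads for which the forgetful functor from $\mathbb S$-modules to graded vector spaces sends free algebras to free algebras. They are those whose second derivative is a free module over the first. Examples include the Poisson, pre-Lie, Zinbiel, dendriform and tridendriform operads.

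## Introduction

A twisted algebra over an operad $\mathcal P$ is a $\mathcal P$-algebra in the category of $\mathbb S$-modules. This paper studies when the graded algebras obtained from twisted algebras are free.

Following Patras and Reutenauer [PR], a connected twisted bialgebra $A$ gives two Hopf algebra structures on its underlying graded vector space $\mathcal O(A)$, the symmetrized one $\bar A$ and the cosymmetrized one $\hat A$. Livernet [Li] extended the first construction to all Hopf operads and the second to regular Hopf operads. Her main theorem [Li, Theorem 4.2.2] is however about associative algebras. It says that $\bar A$ is cofree and $\hat A$ is free. It also says that the primitive elements of $\hat A$ form a free Lie algebra, if $A$ is cocommutative and of finite type and the characteristic is zero.

Two stronger results are known. Aguiar and Mahajan [AM14, Theorem 3.2] proved that the Hadamard product $F\times A$ is free for every free twisted associative algebra $F$. Taking for $F$ the linear orders gives the freeness of $\hat A$. Foissy [Fo23] proved that, in characteristic zero, the primitive elements of any graded connected bialgebra that is free as an algebra form a free Lie algebra. The freeness proofs in [Li] and [AM14] both use the rigidity theorem of Loday and Ronco [LR06], which is specific to associative products.

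Our first result removes the restriction to associative algebras. Call an $\mathbb S$-module *projective* if its $n$-th component is a projective $\mathbf k[S_n]$-module for all $n$. This always holds in characteristic zero, and it holds for regular operads over any field. Let $\mathcal P$ be a projective connected Hopf operad and $M$ a connected Hopf $\mathcal P$-algebra in $\mathbb S$-modules. We prove the following.

1. *The algebra $F\times M$ is free for every free projective twisted $\mathcal P$-algebra $F$. In particular $\mathcal K_{\mathcal P}(M)=\bigoplus_n(\mathcal P(n)\otimes M(n))/S_n$ is a free $\mathcal P$-algebra.*
2. *The symmetrized Hopf algebra $\bar M$ is cofree as a coalgebra. It is free as a $\mathcal P$-algebra whenever $M$ is.*
3. *If $\mathcal P$ and $M$ are cocommutative, then $\mathcal K_{\mathcal P}(M)$ is freely generated by primitive elements.*

For $\mathcal P=\mathcal As$ one has $\mathcal K_{\mathcal P}(M)=\hat M$, and we recover the freeness and cofreeness assertions of Livernet's theorem. For $\mathcal P=\mathcal Com$, statement 1 is Leray's theorem. It does not require the coproduct of $M$ to be coassociative.

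Our second result identifies the property of $\mathcal P$ responsible for freeness. The derivative $\partial\mathcal P$ is a twisted associative algebra, and $\partial^2\mathcal P$ is a left module over it. We call $\mathcal P$ *$\partial$-free* if this module is free once the symmetric group actions are forgotten. Then *a projective operad is $\partial$-free if and only if $\mathcal O$, with Livernet's symmetrized product, sends free twisted algebras to free algebras*. All connected Hopf operads are $\partial$-free, and so are many others.

| Operad $\mathcal P$ (projective) | Twisted algebra | Conclusion | Theorem |
|---|---|---|---|
| $\partial$-free | $F$ free, $M$ Hopf, one of them projective | $F\times M$ free | 3.3.1 |
| Hopf | $M$ Hopf | $\mathcal K_{\mathcal P}(M)$ free | 4.1.1 |
| Hopf | $M$ Hopf | $\bar M$ cofree | 4.2.1 |
| any | all free $F$ | $\mathcal O(F)$ free $\iff$ $\mathcal P$ is $\partial$-free | 4.2.2 |
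| cocommutative Hopf | $M$ cocommutative Hopf | $\mathcal K_{\mathcal P}(M)$ free on primitives | 4.3.1 |

The proof filters $M$ so that it becomes a free commutative algebra. The Hadamard product then splits into pieces obtained from $F$ by gluing variables together, and these can be glued two at a time.

Several ingredients are borrowed. The filtration and the arguments of Leray and Hopf module type are classical; see [MM], and [AM10, AM20] for species. Forgetting the symmetric group actions is the idea behind shuffle operads [DK]. The algebra $\partial\mathcal P$ appears in the work of Dotsenko and Umirbaev [DU] on subalgebras of free algebras. Fresse [Fr] proved a different operadic form of Leray's theorem, for cogroups.

Some features of the associative results are not extended here. We do not treat the $q$-deformed Hopf monoids of [AM14]. In positive characteristic, if neither factor is projective, our generators need not be stable under the symmetric groups, whereas those of [AM14] are. We do not claim that our generators are functorial.

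Section 1 contains the preliminaries. Section 2 studies the gluing of variables, and Section 3 proves the theorem on Hadamard products. Section 4 draws the consequences for graded vector spaces. Section 5 gives examples.

The ground field $\mathbf k$ is arbitrary unless otherwise stated, and no finite dimensionality is assumed.

## 1. $\mathbb S$-modules and algebras over a finite set

In this section we fix notation and reduce freeness to a question that does not involve the symmetric groups.

### 1.1. Notation

We view an $\mathbb S$-module $M$ as a species. It has a component $M[K]$ for each finite set $K$, and $M(n)=M[\{1,\dots,n\}]$. The tensor product and the Hadamard product are
$$(M\otimes N)[K]=\bigoplus_{K=S\sqcup T}M[S]\otimes N[T],\qquad (M\times N)[K]=M[K]\otimes N[K].$$
We write $\pi\vdash K$ for a partition of $K$ into nonempty blocks, and $V_\pi=\bigotimes_{B\in\pi}V[B]$. If $V[\emptyset]=0$, the free twisted $\mathcal P$-algebra on $V$ is
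$$(\mathcal P\circ V)[K]=\bigoplus_{\pi\vdash K}\mathcal P[\pi]\otimes V_\pi .$$
The free $\mathcal P$-algebra on a graded vector space $W$ is denoted $F^g_{\mathcal P}(W)$. Generators always have positive degree.

All operads satisfy $\mathcal P(1)=\mathbf k$. An operad is *reduced* if $\mathcal P(0)=0$. It is *regular* if it is the symmetrization of a nonsymmetric operad $\tilde{\mathcal P}$.

A *connected Hopf operad* $\mathcal H$ is an operad in counital coassociative coalgebras with $\mathcal H(0)=\mathcal H(1)=\mathbf k$. We write $\delta(h)=h_{(1)}\otimes h_{(2)}$ for its coproduct, omitting sums. We assume $\mathcal H(2)\ne0$, so that the counit $\epsilon:\mathcal H\to\mathcal Com$ is a surjective operad morphism. Inserting the unit of $\mathcal H(0)$ in all inputs outside $S$ gives the restriction $h|_S$.

A twisted $\mathcal H$-algebra $M$ is *connected* if $M[\emptyset]=\mathbf k1$, where $1$ is the image of that unit. Then
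$$h(1,\dots,1,x,1,\dots,1)=\epsilon(h)\,x.\tag{1}$$
A *comultiplication* on $M$ is an $\mathcal H$-algebra morphism $\Delta:M\to M\otimes M$ whose components satisfy $\Delta_{K,\emptyset}x=x\otimes1$ and $\Delta_{\emptyset,K}x=1\otimes x$. If $\Delta$ is coassociative, $M$ is a *Hopf $\mathcal H$-algebra*. The operad $\mathcal H$ is itself one, with $\Delta_{S,T}h=h_{(1)}|_S\otimes h_{(2)}|_T$ [LP].

A connected algebra is free exactly when its positive part is free over the reduced part of the operad. In questions of freeness we therefore discard arity $0$ and degree $0$.

### 1.2. Algebras over a finite set

Let $\mathcal P$ be reduced and let $J$ be a finite set. A *$\mathcal P$-algebra over $J$* is a family of vector spaces $(C[K])_{K\subseteq J}$, with $C[\emptyset]=0$, together with operations $\mathcal P[\pi]\otimes C_\pi\to C[K]$ for $\pi\vdash K$, satisfying the usual axioms. No group acts on $C$. Free algebras over $J$ are given by the same formula $\mathcal P\circ V$. Modules over $J$ are defined in the same way.

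A twisted algebra or module restricts to each finite set. We call it *locally free* if all its restrictions are free. We write $DC$ for the span of the results of operations of arity at least $2$.

**1.2.1. Lemma.** *A free algebra $C$ over $J$ is freely generated by any complement $G$ of $DC$. The same holds for positively graded algebras and graded complements.*

*Proof.* Write $C=\mathcal P\circ V$. The projection $G\to C/DC=V$ is bijective. The map $\mathcal P\circ G\to\mathcal P\circ V$ preserves the decreasing filtrations by arity, which are finite in each degree. It induces an isomorphism on the associated graded spaces. $\square$

**1.2.2. Proposition.** *Let $C$ be a locally free twisted $\mathcal P$-algebra, with $\mathcal P$ and $C$ projective. Then $C/DC$ is projective, and $C$ is freely generated by any sub-$\mathbb S$-module complementary to $DC$. In particular $C$ is free.*

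*Proof.* Suppose that equivariant complements $G(m)$ have been found for $m<n$. They are projective, being summands of the $C(m)$. Lemma 1.2.1 gives an equivariant isomorphism
$$DC(n)\cong\bigoplus_{k\ge2}\mathcal P(k)\otimes_{S_k}G^{\otimes k}(n).$$
The module $G^{\otimes k}(n)$ is a sum of modules induced from projective ones, so it is projective. Since $\mathcal P(k)$ is a summand of a free $\mathbf k[S_k]$-module, $DC(n)$ is projective.

Projective $\mathbf k[S_n]$-modules are injective. Hence $DC(n)$ has an equivariant complement, which is projective. The remaining assertions follow from Lemma 1.2.1. $\square$

### 1.3. Hadamard products and coinvariants

A *coaction* of a connected Hopf operad $\mathcal H$ on $\mathcal P$ is an operad morphism $\rho:\mathcal P\to\mathcal P\times\mathcal H$, written $p\mapsto p_{(0)}\otimes p_{(1)}$, such that $(\mathrm{id}\otimes\epsilon)\rho=\mathrm{id}$. If $F$ is a $\mathcal P$-algebra and $M$ an $\mathcal H$-algebra, then $F\times M$ is a $\mathcal P$-algebra:
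$$p(f_1\otimes x_1,\dots,f_r\otimes x_r)=p_{(0)}(f_1,\dots,f_r)\otimes p_{(1)}(x_1,\dots,x_r).$$
We use three coactions.

- The operad $\mathcal Com$ coacts on every operad.
- The operad $\mathcal As$ coacts on every regular operad, by $p\cdot\sigma\mapsto p\cdot\sigma\otimes\sigma$ for $p\in\tilde{\mathcal P}$.
- A connected Hopf operad coacts on itself by $\delta$.

The Hadamard product of a projective $\mathbb S$-module with any $\mathbb S$-module is projective.

The functor $M\mapsto M_{\mathbb S}=\bigoplus_nM(n)/S_n$ is strong symmetric monoidal and preserves colimits. So it preserves algebras and Hopf algebras over an operad, and
$$(\mathcal P\circ V)_{\mathbb S}=F^g_{\mathcal P}(V_{\mathbb S}).\tag{2}$$

We recall the structures on $\mathcal O(M)=\bigoplus_n M(n)$ defined in [Li]. For $x_i\in M(l_i)$ put
$$\hat\mu(p;x_1,\dots,x_r)=\sum p(x_1^{T_1},\dots,x_r^{T_r}).$$
The sum runs over the decompositions $T_1\sqcup\dots\sqcup T_r$ of $\{1,\dots,\sum l_i\}$ with $|T_i|=l_i$, and $x_i^{T_i}$ is $x_i$ relabelled increasingly. For $\mathcal P$ regular and $p\in\tilde{\mathcal P}$, the product $\bar\mu$ keeps only the term in which the $T_i$ are consecutive intervals. The coproduct $\hat\Delta$ is the sum of all the standardized $\Delta_{S,T}$, and $\bar\Delta$ keeps those for which $S$ is an initial segment. One sets $\bar M=(\mathcal O(M),\hat\mu,\bar\Delta)$ and $\hat M=(\mathcal O(M),\bar\mu,\hat\Delta)$.

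Let $L=\mathcal As$ be the twisted bialgebra of linear orders, with concatenation and restriction. Its dual $L^*$ has the shuffle product and deconcatenation. Both are projective. Sending $x\in M(n)$ to the class of $x\otimes(1<\dots<n)$ gives isomorphisms
$$(\mathcal O(M),\hat\mu)\cong(M\times L^*)_{\mathbb S},\qquad(\mathcal O(M),\bar\mu)\cong(M\times L)_{\mathbb S},\tag{3}$$
the second for $\mathcal P$ regular. Indeed, the product of the standard orders is the sum of all their shuffles in $L^*$, and is the standard order in $L$. When $M$ is a Hopf algebra, these maps also match $\bar\Delta$ and $\hat\Delta$ with the coproducts of the right-hand sides. For $\mathcal P=\mathcal As$, compare [AM10, Theorem 15.13].

## 2. Contractions of free algebras

In this section we define $\partial$-free operads. We show that they are exactly the operads for which gluing variables preserves freeness.

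### 2.1. Derivatives of an operad

Let $o,a,b$ be new symbols. Put
$$\partial\mathcal P[K]=\mathcal P[K\sqcup\{o\}],\qquad\partial^2\mathcal P[K]=\mathcal P[K\sqcup\{a,b\}].$$
Composition at $o$ makes $\partial\mathcal P$ a connected twisted associative algebra and $\partial^2\mathcal P$ a left module over it.

**2.1.1. Definition.** The operad $\mathcal P$ is *$\partial$-free* if this module is locally free. That is, for each finite set $J$ there are subspaces $Z[K]\subseteq\partial^2\mathcal P[K]$, for $K\subseteq J$, such that the maps
$$\bigoplus_{K=S\sqcup T}\partial\mathcal P[S]\otimes Z[T]\longrightarrow\partial^2\mathcal P[K],\qquad u\otimes z\mapsto u\circ_oz,\tag{4}$$
are bijective.

### 2.2. Contractions

Let $C$ be a $\mathcal P$-algebra over $J$, and let $\pi$ be a partition of a subset of $J$. The *contraction* $C/\pi$ is the algebra over the set $\pi$ given by
$$(C/\pi)[\kappa]=C\Big[\bigcup_{B\in\kappa}B\Big],\qquad\kappa\subseteq\pi,$$
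with the operations of $C$. We write $C/ab$ when $\pi$ is the partition of $J$ whose only non-singleton block is $\{a,b\}$.

**2.2.1. Theorem.** *For a reduced operad $\mathcal P$ the following are equivalent.*

1. *$\mathcal P$ is $\partial$-free.*
2. *Every contraction of a free $\mathcal P$-algebra over a finite set is free.*
3. *For every finite set $J$, the contraction $\mathcal P/ab$ of the restriction of $\mathcal P$ to $J\sqcup\{a,b\}$ is free.*

*Proof.* (1)$\Rightarrow$(2). Restriction to a subset preserves freeness, and every contraction is a restriction followed by contractions of pairs. So it is enough to treat $F/ab$, where $F=\mathcal P\circ V$ is free over $J\sqcup\{a,b\}$.

Let $c=\{a,b\}$ be the new point. Apply Definition 2.1.1 to the finite set of all nonempty subsets of $J$. This gives a space $Z[\tau]$ for every partition $\tau$ of a subset of $J$. For $K\subseteq J$ put $V'[K]=V[K]$ and
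$$V'[K\sqcup\{c\}]=V[K\sqcup\{a,b\}]\ \oplus\bigoplus_{\tau,A,B}Z[\tau]\otimes V_\tau\otimes V[A]\otimes V[B].$$
The last sum runs over the partitions $\tau\sqcup\{A,B\}$ of $K\sqcup\{a,b\}$ with $a\in A$ and $b\in B$. We identify the inputs $a,b$ of $Z[\tau]$ with $A,B$. Then $V'$ is a subfamily of $F/ab$.

The map $\mathcal P\circ V'\to F/ab$ is the identity on subsets of $J$. On $K\sqcup\{c\}$ its source is
$$\bigoplus_{K=S\sqcup T}\ \bigoplus_{\sigma\vdash S}\partial\mathcal P[\sigma]\otimes V_\sigma\otimes V'[T\sqcup\{c\}],$$
and its target is $\bigoplus_{\pi\vdash K\sqcup\{a,b\}}\mathcal P[\pi]\otimes V_\pi$.

The first summand of $V'$ accounts bijectively for the partitions $\pi$ in which $a$ and $b$ lie in the same block. For any other partition $\pi=\pi_0\sqcup\{A,B\}$, the part of the map with values in $\mathcal P[\pi]\otimes V_\pi$ is
$$\Big(\bigoplus_{\pi_0=\sigma\sqcup\tau}\partial\mathcal P[\sigma]\otimes Z[\tau]\longrightarrow\partial^2\mathcal P[\pi_0]\Big)\otimes\mathrm{id}_{V_\pi}.$$
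It is bijective by (4).

(2)$\Rightarrow$(3). The algebra $\mathcal P$ is free.

(3)$\Rightarrow$(1). Choose a complement $G$ of $D(\mathcal P/ab)$. On subsets of $J$ it is $\mathbf k$ on singletons and zero elsewhere. Put $Z[K]=G[K\sqcup\{c\}]$. The component at $K\sqcup\{c\}$ of the isomorphism of Lemma 1.2.1 is the map (4). $\square$

### 2.3. Hopf operads are $\partial$-free

**2.3.1. Lemma.** *Let $U$ be a connected twisted associative algebra with a comultiplication, and let $\partial U[K]=U[K\sqcup\{b\}]$. Then $\partial U$ is locally free as a left $U$-module, and as a right $U$-module.*

*Proof.* Choose a complement $Z[K]$ of $(U_{>0}\cdot\partial U)[K]$ in $\partial U[K]$. By induction on $|K|$, the multiplication $U\otimes Z\to\partial U$ is onto.

Let $r=\sum_Sr_S$ be a nonzero element of its kernel, with $r_S\in U[S]\otimes Z[K\setminus S]$. Choose $S$ minimal for inclusion with $r_S\neq0$, and put $T=K\setminus S$. To the image of $r$ apply $\Delta_{S,T\sqcup\{b\}}$, and then project the second factor onto $Z[T]$.

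Since $\Delta$ is multiplicative, the second factor arising from $r_{S'}$ is a left multiple of an element of $U[S'\cap T]$. So it is killed unless $S'\subseteq S$. By minimality only $r_S$ contributes, and by counitality its contribution is $r_S$. Thus $r_S=0$, a contradiction.

For right modules use the opposite algebra. $\square$

**2.3.2. Proposition.** *If the algebra $\partial\mathcal P$ admits a comultiplication, then $\mathcal P$ is $\partial$-free. This is the case for every connected Hopf operad.*

*Proof.* The module $\partial^2\mathcal P$ is $\partial U$ for $U=\partial\mathcal P$, so Lemma 2.3.1 applies. For a connected Hopf operad put
$$\Delta_{S,T}(u)=u_{(1)}|_{S\sqcup\{o\}}\otimes u_{(2)}|_{T\sqcup\{o\}}.$$
This map is multiplicative, because both $\delta$ and restriction to subsets containing $o$ commute with $\circ_o$. It is counital by (1). $\square$

## 3. Hadamard products with Hopf algebras

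Throughout this section, $\mathcal H$ is a connected Hopf operad and $M$ is a connected twisted $\mathcal H$-algebra with a comultiplication. We first replace $M$ by a free commutative algebra, and then apply Section 2.

### 3.1. The coradical filtration

A planar binary tree $t$ with $N$ leaves defines an iterated comultiplication $\Delta^t:M\to M^{\otimes N}$, which is a morphism of $\mathcal H$-algebras. Let $M_{\le n}[K]$ be the common kernel of the components $\Delta^t_{K_1,\dots,K_N}$, over all trees with $N>n$ leaves and all decompositions of $K$ into nonempty sets $K_i$. This filtration is finite on each $M[K]$, and $M_{\le0}=\mathbf k1$.

**3.1.1. Proposition.** *The operations and the comultiplication of $M$ respect the filtration. On $\operatorname{gr}M$ the operad $\mathcal H$ acts through $\epsilon$. Hence $\operatorname{gr}M$ is a commutative twisted algebra with a comultiplication.*

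*Proof.* Let $x_j\in M_{\le n_j}[S_j]$ for $1\le j\le r$, and put $n=\sum n_j$. For $h\in\mathcal H(r)$ we have
$$\Delta^t_{K_1,\dots,K_N}\,h(x_1,\dots,x_r)=\bigotimes_{i=1}^Nh_{(i)}(x_{1,i},\dots,x_{r,i}),\tag{5}$$
where $x_{j,1}\otimes\dots\otimes x_{j,N}=\Delta^t_{K_1\cap S_j,\dots,K_N\cap S_j}(x_j)$.

By counitality, the last expression is obtained from an iterated comultiplication along the nonempty sets $K_i\cap S_j$ by inserting units. So it vanishes if more than $n_j$ of the $K_i$ meet $S_j$. Every $K_i$ meets some $S_j$. Hence (5) vanishes when $N>n$, and $h(x_1,\dots,x_r)\in M_{\le n}$.

When $N=n$, the expression (5) vanishes unless each $K_i$ meets exactly one $S_j$. In that case (1) shows that it is $\epsilon(h)$ times a tensor independent of $h$. So $h(x_1,\dots,x_r)\in M_{\le n-1}$ whenever $\epsilon(h)=0$.

Finally let $x\in M_{\le n}[S\sqcup T]$ with $S,T$ nonempty. The tensor $\Delta_{S,T}x$ is killed by $\Delta^s\otimes\Delta^t$, along nonempty sets, whenever $s$ and $t$ have more than $n$ leaves in total. Therefore, for $p,q\geq1$ with $p+q>n$,
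$$\Delta_{S,T}x\in M_{\le p-1}[S]\otimes M[T]+M[S]\otimes M_{\le q-1}[T].$$
In bases adapted to the filtrations, this says that $\Delta_{S,T}x$ has no term of bidegree $(p,q)$. So $\Delta$ respects the filtration. $\square$

### 3.2. The commutative case

The next lemma is a form of Leray's theorem.

**3.2.1. Lemma.** *Let $B$ be a connected commutative twisted algebra with a comultiplication. Over any finite set, $B$ is freely generated by any complement $W$ of $DB$ in $B_{>0}$.*

*Proof.* The map $\bigoplus_{\pi\vdash K}W_\pi\to B[K]$ is onto, by induction on $|K|$. Let $\sum r_\pi$ be a nonzero element of its kernel. Choose $\pi=\{K_1,\dots,K_N\}$ with $r_\pi\ne0$ and $N$ minimal. Apply an iterated comultiplication along $(K_1,\dots,K_N)$, and project each factor onto $W[K_i]$.

If some $K_i$ meets two blocks of $\sigma$, the $i$-th factor arising from $r_\sigma$ lies in $DB$ and is killed. Otherwise $\pi$ refines $\sigma$, and then either $\sigma=\pi$ or $r_\sigma=0$. The result is therefore $r_\pi$, so $r_\pi=0$, a contradiction. $\square$

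**3.2.2. Lemma.** *Let $F$ be a $\mathcal P$-algebra over $J$, and let $B=\mathcal Com\circ W$ over $J$. Then $F\times B$ is free if and only if $F/\pi$ is free for every partition $\pi$ of a subset of $J$ with $W_\pi\ne0$. If $W$ has an extra grading, the generators can be chosen homogeneous.*

*Proof.* We have $(F\times B)[K]=\bigoplus_{\pi\vdash K}F[K]\otimes W_\pi$, and the operations take disjoint unions of the partitions. For $\pi\vdash K$ choose a complement $G^\pi$ of $D(F/\pi)[\pi]$ in $F[K]$. Then
$$G[K]=\bigoplus_{\pi\vdash K}G^\pi\otimes W_\pi$$
is a complement of $D(F\times B)[K]$, and it is graded if $W$ is.

The map $(\mathcal P\circ G)[K]\to(F\times B)[K]$ is the direct sum of the maps $\theta_\pi\otimes\mathrm{id}_{W_\pi}$, where
$$\theta_\pi:\bigoplus_{\lambda\vdash\pi}\mathcal P[\lambda]\otimes\bigotimes_{\kappa\in\lambda}G^\kappa\longrightarrow F[K].$$
By Lemma 1.2.1, $F\times B$ is free if and only if $\theta_\pi$ is bijective whenever $W_\pi\neq0$. By the same lemma, $F/\pi$ is free if and only if $\theta_\kappa$ is bijective for all nonempty $\kappa\subseteq\pi$. Since $W_\pi\ne0$ implies $W_\kappa\ne0$, the two conditions agree. $\square$

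### 3.3. The freeness theorem

**3.3.1. Theorem.** *Let $\mathcal P$ be a $\partial$-free reduced operad with a coaction of $\mathcal H$. Let $F$ be a locally free twisted $\mathcal P$-algebra, and let $M$ be a connected twisted $\mathcal H$-algebra with a comultiplication. Then $F\times M$ is locally free.*

*If $\mathcal P$ and one of $F,M$ are projective, in particular in characteristic zero, then $F\times M$ is a free twisted $\mathcal P$-algebra and $(F\times M)_{\mathbb S}$ is a free $\mathcal P$-algebra.*

*Proof.* Restrict to a finite set, and filter $F\times M$ by the subspaces $F\times M_{\le n}$. Put $B=\operatorname{gr}M$. By Proposition 3.1.1 and the identity $(\mathrm{id}\otimes\epsilon)\rho=\mathrm{id}$, the associated graded algebra is $F\times B$ with the coaction of $\mathcal Com$.

By Lemma 3.2.1, $B=\mathcal Com\circ W$ with $W$ homogeneous for the filtration degree. By Theorem 2.2.1 all contractions of $F$ are free. So Lemma 3.2.2 gives homogeneous free generators $G$ of $F\times B$.

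Lift $G$ to $F\times M$. The resulting map $\mathcal P\circ G\to F\times M$ is filtered and induces an isomorphism of associated graded spaces. The filtrations are finite, so it is an isomorphism.

The last assertions follow from Proposition 1.2.2 and formula (2). $\square$

## 4. Freeness and cofreeness in graded vector spaces

In this section we extend the three assertions of [Li, Theorem 4.2.2] to Hopf operads, and we prove the converse announced in the introduction.

### 4.1. The cosymmetrized algebra

For a connected Hopf operad $\mathcal P$ and a connected twisted $\mathcal P$-algebra $M$, put $\mathcal K_{\mathcal P}(M)=(\mathcal P\times M)_{\mathbb S}$. By (3), $\mathcal K_{\mathcal As}(M)$ is the cosymmetrized algebra $\hat M$.

**4.1.1. Theorem.** *Let $\mathcal P$ be a projective connected Hopf operad, and let $M$ be a connected twisted $\mathcal P$-algebra with a comultiplication. Then $F\times M$ is free for every free twisted $\mathcal P$-algebra $F$, provided $F$ or $M$ is projective. In particular $\mathcal K_{\mathcal P}(M)$ is a free $\mathcal P$-algebra.*

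*Proof.* By Proposition 2.3.2, Theorem 3.3.1 applies with $\mathcal H=\mathcal P$ and $\rho=\delta$. For the last assertion take $F=\mathcal P$. $\square$

### 4.2. The symmetrized algebra

Livernet proves cofreeness when $\mathcal P$ receives a Hopf operad morphism from $\mathcal As$. This hypothesis is unnecessary, because the cofreeness argument of [LR06] can be run without associativity.

**4.2.1. Theorem.** *Let $\mathcal P$ be any connected Hopf operad and $M$ a connected Hopf $\mathcal P$-algebra. Then $(\mathcal O(M),\bar\Delta)$ is isomorphic to the deconcatenation coalgebra $T^c(P)$, where $P=\operatorname{Prim}_{\bar\Delta}\mathcal O(M)$.*

*Proof.* Choose $m\in\mathcal P(2)$ with $\epsilon(m)=1$. For $x\in M(p)$ and $y\in M(q)$ let $x\bullet y=m(x,y)$, with $x$ placed on the first $p$ labels and $y$ on the last $q$.

Let $v\in P$ have degree $p$. A cut of $v\bullet y$ strictly inside the first $p$ labels gives zero. A cut after at least $p$ labels gives $m_{(1)}(v,y')\otimes m_{(2)}(1,y'')$, where $\bar\Delta y=y'\otimes y''$. By (1) this is $v\bullet y'\otimes y''$. Hence
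$$\bar\Delta(v\bullet y)=1\otimes v\bullet y+v\bullet y'\otimes y''.$$
It follows that $\phi(v_1\cdots v_k)=v_1\bullet(v_2\bullet\cdots(v_k\bullet1))$ defines a coalgebra morphism $T^c(P)\to\mathcal O(M)$. It is the identity on $P$, so it is injective.

Suppose that $x$ has positive degree and is killed by the reduced coproduct with $k+1$ factors. Its reduced coproduct with $k$ factors is an element $w\in P^{\otimes k}$, and $x-\phi(w)$ is killed by the reduced coproduct with $k$ factors. By induction on $k$, the map $\phi$ is onto. $\square$

**4.2.2. Theorem.** *For a projective reduced operad $\mathcal P$ the following are equivalent.*

1. *$\mathcal P$ is $\partial$-free.*
2. *$(\mathcal O(F),\hat\mu)$ is a free $\mathcal P$-algebra for every free twisted $\mathcal P$-algebra $F$.*

*If these conditions hold and $\mathcal P$ is regular, then $(\mathcal O(F),\bar\mu)$ is free as well.*

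*Proof.* Assume (1). Apply Theorem 3.3.1 with $M=L^*$, or with $M=L$ in the regular case, and use (3).

Assume (2). Let $J'=J\sqcup\{a,b\}$, and let $V$ be concentrated in degree $1$ with basis $J'$. For $F=\mathcal P\circ V$, formula (3) gives
$$\mathcal O(F)=\bigoplus_n(\mathcal P\times L^*)(n)\otimes_{S_n}V^{\otimes n}.$$
This algebra is graded by $\mathbb N^{J'}$. By Lemma 1.2.1 it is free on a multigraded subspace. Its components of multidegree in $\{0,1\}^{J'}$ form the restriction of $\mathcal P\times L^*$ to $J'$, which is therefore free.

By Lemma 3.2.1, $L^*=\mathcal Com\circ W$ over $J'$. Counting dimensions gives $\dim W[K]=1$ for $|K|=1$ and for $|K|=2$. So $\mathcal P/ab$ is free by Lemma 3.2.2, and Theorem 2.2.1 gives (1). $\square$

Combining these two theorems with Proposition 2.3.2 gives the following.

**4.2.3. Corollary.** *For every projective connected Hopf operad $\mathcal P$, the symmetrized Hopf algebra $\bar{\mathcal P}=\bigoplus_n\mathcal P(n)$ is free as a $\mathcal P$-algebra and cofree as a coalgebra. The same holds for $\bar F$, for any Hopf $\mathcal P$-algebra $F$ that is free as a twisted algebra.* $\square$

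For $\mathcal P=\mathcal As$ this is the freeness and cofreeness of the Malvenuto–Reutenauer algebra [PoR].

### 4.3. Primitive elements

Assume that $\delta$ is cocommutative, and let $M$ be a connected Hopf $\mathcal P$-algebra. Then $\mathcal P\times M$, with the factorwise coproduct, is a Hopf $\mathcal P$-algebra. Indeed, the two sides of the compatibility axiom differ only by the exchange of the middle factors of $p_{(1)}\otimes p_{(2)}\otimes p_{(3)}\otimes p_{(4)}$. Recall from [LP] that the primitive elements of $\mathcal P$ form a suboperad $\operatorname{Prim}\mathcal P$.

**4.3.1. Theorem.** *Let $\mathcal P$ be a projective cocommutative connected Hopf operad, and let $M$ be a cocommutative connected Hopf $\mathcal P$-algebra. Then $\mathcal K_{\mathcal P}(M)\cong F^g_{\mathcal P}(W)$ as Hopf $\mathcal P$-algebras, for a graded space $W$ of primitive elements. In characteristic zero,*
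$$\operatorname{Prim}\mathcal K_{\mathcal P}(M)\cong F^g_{\operatorname{Prim}\mathcal P}(W).$$

*Proof.* The Hopf algebra $C=\mathcal P\times M$ is cocommutative. We first show that it is generated by its primitive elements.

Let $x\in C_{\le n}[K]$ with $n\ge1$, for the filtration of 3.1 applied to $C$. By coassociativity, each $\Delta_{K_1,\dots,K_n}x$ along nonempty sets lies in a tensor product of spaces of primitives. Order the blocks of each partition $\pi$ of $K$ into $n$ blocks. Choose $h\in\mathcal P(n)$ with $\epsilon(h)=1$, and put $y=\sum_\pi h(\Delta_\pi x)$.

Formula (5) and cocommutativity give $\Delta_{K_1,\dots,K_n}y=\Delta_{K_1,\dots,K_n}x$ for every decomposition into $n$ nonempty sets. So $x-y\in C_{\le n-1}$, and the claim follows by induction.

Thus $\operatorname{Prim}C\to C_{>0}/DC$ is onto. Its target is projective, by Theorem 3.3.1 and Proposition 1.2.2. So it has an equivariant section, whose image $G$ generates $C$ freely. Take $W=G_{\mathbb S}$.

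The reduced coproduct of $F^g_{\mathcal P}(W)$ is obtained from that of $\mathcal P$ by applying the functor $N\mapsto\bigoplus_nN(n)\otimes_{S_n}W^{\otimes n}$. In characteristic zero this functor is exact, which gives the last assertion. $\square$

For $\mathcal P=\mathcal As$, a standard homological argument also removes cocommutativity. The case of characteristic zero below follows from [Li] and [Fo23].

**4.3.2. Proposition.** *Let $A$ be any connected twisted bialgebra. Then $\operatorname{Prim}\hat A$ is a free Lie algebra in characteristic zero, and a free restricted Lie algebra in positive characteristic.*

*Proof.* Write $\hat A=T(V)$, and let $H$ be the Hopf subalgebra generated by the primitive elements. By [MM, Theorem 4.4], a graded connected Hopf algebra is a free module over any graded Hopf subalgebra. So
$$0\to\hat A\otimes V\to\hat A\to\mathbf k\to0$$
is a free resolution over $H$. Hence $\operatorname{Tor}_2^H(\mathbf k,\mathbf k)=0$, and $H$ is a free algebra.

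By Lemma 1.2.1, $H=T(W)$ with $W$ primitive. Then $\operatorname{Prim}\hat A=\operatorname{Prim}T(W)$ is the free Lie algebra on $W$, or the free restricted Lie algebra in positive characteristic [MM, §§5–6]. $\square$

## 5. Application to combinatorial Hopf algebras

In this section we check $\partial$-freeness on examples. They include the operads $\mathcal Zin$, $\mathcal CTD$, $\mathcal Dend$ and $\mathcal TriDend$ of [Li, §5], which are not connected Hopf operads in the strict sense.

### 5.1. A Poisson analogue of the Malvenuto–Reutenauer algebra

Assume that $\mathbf k$ has characteristic zero. The unital Poisson operad is a cocommutative connected Hopf operad whose primitive operad is $\mathcal Lie$ [LP]. By Corollary 4.2.3, $\bigoplus_n\mathcal Pois(n)$ is a free Poisson algebra and a cofree coalgebra.

We have $\dim\mathcal Pois(n)=n!$, and a free Poisson algebra has the same Hilbert series as the tensor algebra on its generators. So the generators are counted by
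$$1-\Big(\sum_{n\ge0}n!\,t^n\Big)^{-1}=t+t^2+3t^3+13t^4+\cdots,$$
the series of connected permutations.

### 5.2. Nielsen–Schreier operads

**5.2.1. Proposition.** *Assume that $\mathbf k$ has characteristic zero. Let $\mathcal P$ be a reduced operad with finite dimensional components, such that every subalgebra of a free $\mathcal P$-algebra is free. Then $\mathcal P$ is $\partial$-free.*

*Proof.* We use the following known property of such varieties, recalled in [DU, §2.1]. A finite set of homogeneous elements of a free algebra, none of which lies in the subalgebra generated by the others, generates a subalgebra freely.

For $K\subseteq J$ choose a complement $Z[K]$ of $(\partial\mathcal P_{>0}\cdot\partial^2\mathcal P)[K]$ in $\partial^2\mathcal P[K]$. The maps (4) are then onto. In the free algebra on $J\sqcup\{a,b\}$, consider the variables in $J$ together with bases of the $Z[K]$. Comparing multidegrees shows that none of these elements lies in the subalgebra generated by the others. So they generate a subalgebra freely, and the maps (4) are injective. $\square$

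Pre-Lie algebras and Lie-admissible algebras satisfy this hypothesis [DU]. For instance, in characteristic zero the space $\bigoplus_n\mathcal PreLie(n)$ of labelled rooted trees is a free pre-Lie algebra for $\hat\mu$.

### 5.3. The faces of the permutohedra and associahedra

Let $\mathcal P$ be one of $\mathcal Zin$, $\mathcal CTD$, $\mathcal Dend$, $\mathcal TriDend$. We use their usual bases [Lo, LR04]. The $\mathbb S$-module $A=\mathbf k1\oplus\mathcal P$ is a connected twisted bialgebra for the associative product $*$, the sum of the generating products [Li, §§5.3–5.4]. We set $1\succ x=x=x\prec1$.

**5.3.1. Proposition.** *These four operads are $\partial$-free.*

*Proof.* Work over a finite set. By Lemma 2.3.1, $\partial A$ has free generators $Y$ as a left $(A,*)$-module, and free generators $Y'$ as a right $(A,*)$-module.

In each case we give subspaces $\Gamma,U^0\subseteq\partial\mathcal P$ and $Z\subseteq N^0\subseteq\partial^2\mathcal P$ such that composition at $o$ induces isomorphisms
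$$\Gamma\otimes U^0\cong\partial\mathcal P,\qquad\Gamma\otimes N^0\cong\partial^2\mathcal P,\qquad U^0\otimes Z\cong N^0.\tag{6}$$
These imply $\partial\mathcal P\otimes Z\cong\partial^2\mathcal P$.

*Set compositions.* A basis element of $\mathcal CTD$ is $\langle B,t\rangle=(\prod_{x\in B}x)\prec t$. Here $B$ is the first block, and $t\in A$ consists of the remaining blocks. The defining relations give
$$\langle B\sqcup\{o\},t\rangle\circ_o\langle B',s\rangle=\langle B\sqcup B',s*t\rangle.\tag{7}$$
Let $\Gamma$ be spanned by the compositions whose last block is $\{o\}$. Composing such an element with $z$ replaces this block by $z$. Let $U^0$ be spanned by the compositions whose first block contains $o$, and $N^0$ by those whose first block contains $a$ or $b$. Cutting before the first marked block gives the first two isomorphisms of (6).

Let $Z$ be spanned by $\langle\{a,b\},1\rangle$ and by the elements $\langle\{a\},y\rangle$ and $\langle\{b\},y\rangle$, where $y\in Y'$ is marked by the other letter. The third isomorphism follows from (7). For $\mathcal Zin$, keep only singleton blocks.

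*Planar trees.* A basis element of $\mathcal TriDend$ is a planar tree with labelled sectors. We write it as a word
$$\langle t_0,x_1,t_1,\dots,x_k,t_k\rangle=(t_0\succ x_1\prec t_1)\cdot(x_2\prec t_2)\cdots(x_k\prec t_k),$$
where the $x_i$ label the sectors at the root and the $t_i\in A$ are the subtrees. For subwords $\alpha,\beta,\gamma$, the defining relations give
$$\langle\alpha,t,o,t',\gamma\rangle\circ_o\langle s,\beta,s'\rangle=\langle\alpha,\,t*s,\,\beta,\,s'*t',\,\gamma\rangle.\tag{8}$$
Let $\Gamma$ be spanned by the trees having $\langle1,o,1\rangle$ as a subtree. Composing such an element with $z$ replaces this subtree by $z$. Let $U^0$ be spanned by the trees in which $o$ labels a sector at the root. Let $N^0$ be spanned by those in which $a$ and $b$ lie in different entries of the word. Cutting off the smallest subtree that contains the marks gives the first two isomorphisms of (6).

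A word in $N^0$ is uniquely of the form $\langle\alpha,e,\beta,e',\gamma\rangle$, where $e$ and $e'$ contain the first and the last mark. Here $e$ is either a marked subtree, or a subtree followed by a marked letter. Symmetrically, $e'$ is either a marked subtree, or a marked letter followed by a subtree.

The two kinds of $e$ span free left $A$-modules, generated by $Y$ and by the pair (unit, marked letter). The two kinds of $e'$ span free right $A$-modules, generated by $Y'$ and by the pair (marked letter, unit). Let $Z$ be spanned by the words $\langle e,\beta,e'\rangle$ with $e,e'$ among these generators. The third isomorphism follows from (8). For $\mathcal Dend$, keep only binary trees. $\square$

The operads $\mathcal Zin$, $\mathcal Dend$ and $\mathcal TriDend$ are projective, and the last two are regular. Theorem 4.2.2 gives the following.

**5.3.2. Corollary.** *Over any field, the spaces of labelled planar trees and of labelled planar binary trees are free tridendriform and free dendriform algebras respectively, for each of the products $\hat\mu$ and $\bar\mu$. The space $\bigoplus_n\mathcal Zin(n)$ is a free Zinbiel algebra for $\hat\mu$. In characteristic zero, the space of set compositions is a free commutative tridendriform algebra for $\hat\mu$.* $\square$

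The dendriform case is close to Foissy's theorem that connected bidendriform bialgebras are free dendriform algebras [Fo07]. In that case put $h=\sum_{n\geq1}n!\,C_nt^n$, where $C_n$ is the Catalan number. The generators are counted by
$$h/(1+h)^2=t+2t^2+17t^3+216t^4+\cdots.$$

### 5.4. Operads that are not $\partial$-free

In (4) one necessarily has $Z[\emptyset]=\mathcal P[\{a,b\}]$. So for a $\partial$-free operad the map
$$\circ_o:\mathcal P[\{x,o\}]\otimes\mathcal P[\{a,b\}]\to\mathcal P[\{x,a,b\}]$$
is injective. This fails for permutative algebras, where $x(ab-ba)=0$, and for Leibniz algebras, where $[x,[a,b]+[b,a]]=0$. By Theorem 4.2.2, in characteristic zero each of these operads has a free twisted algebra whose symmetrized algebra is not free.

### 5.5. Conclusion

The freeness of the Hopf algebras obtained from twisted bialgebras does not depend on associativity. It follows from the freeness of $\partial^2\mathcal P$ over $\partial\mathcal P$, which every connected Hopf operad enjoys. For the symmetrized product on free twisted algebras over a projective operad, this condition is also necessary.
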